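# Computability logic is not axiomatizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that validity in first-order computability logic is $\Pi^2_1$-complete. Hardness holds as soon as the sequent arrow of Japaridze's system CL12 may be nested, and one explicit sentence is valid if and only if the continuum hypothesis fails. We also settle three open problems of Japaridze on the propositional level. The calculus CL15 is undecidable, the logic of countable branching recurrence is not recursively enumerable, and the logic of parallel recurrence is $\Pi^1_1$-complete.

## 1. Introduction

Computability logic (CoL) [2, 4] reads formulas as games between a machine and its environment. A formula is *valid* if one machine wins it under every interpretation; this is also called uniform or logical validity. It is *multiformly valid* if, under each interpretation, some machine wins it. The main programme of the subject has been to axiomatize ever larger fragments of the valid formulas.

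The obstacle has been the recurrence operators, which make a resource reusable. We write $!$ for branching recurrence, $!_c$ for countable branching recurrence and $!_p$ for parallel recurrence. Their duals are $?$, $?_c$ and $?_p$.

### Previous results

Japaridze axiomatized the following fragments, among others.

* CL4 [3] covers first-order formulas with parallel and choice connectives and with blind and choice quantifiers, but no recurrences.
* CL12 [8] covers sequents $E_1,\dots,E_n\multimap F$, meaning $!E_1\wedge\dots\wedge{!E_n}\to F$. Here the $E_i$ and $F$ are recurrence-free first-order formulas with elementary atoms.
* CL15 [7] covers propositional formulas with general atoms in the signature $\{\neg,\wedge,\vee,!,?\}$.

He asked whether CL15 is decidable, and whether the corresponding logics of $!_p$ and $!_c$ are decidable or at least recursively enumerable (r.e.). These are Open Problems 6.2, 6.5 and 6.6 of [7, Part I]. The three logics are distinct [6, 11], and Spadoni [10] proved decidability for CL15 without contraction. Propositional affine logic, a close relative, is decidable [9].

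To my knowledge, the best lower bound for CoL was the $\Sigma^0_1$-hardness inherited from classical predicate logic, and no propositional fragment was known to be undecidable.

### New results

A set of integers is $\Pi^2_1$ if it has a definition $\forall\mathcal X\subseteq\mathcal P(\mathbb N)\ \varphi(n,\mathcal X)$, where $\varphi$ quantifies only over numbers and sets of numbers. Hardness refers to computable many-one reductions.

**Theorem A.** *Consider first-order CoL with elementary and general atoms, negation, parallel and choice connectives, blind and choice quantifiers, and the three recurrences.*

1. *Validity and multiform validity are both $\Pi^2_1$-complete.*
2. *Hardness holds with elementary atoms only, and with $!$ and $?$ as the only recurrences.*
3. *One explicit sentence of that fragment is valid if and only if the continuum hypothesis fails.*

Since $!A$ is equivalent to $\neg(A\multimap\bot)$, the hard fragment is the language of CL12 with nested $\multimap$. No effective proof system is sound and complete for it or for any larger language, even with an oracle for true second-order arithmetic.

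**Theorem B.** *Consider propositional formulas with general atoms.*

1. *Validity in the signature $\{\neg,\wedge,\vee,!,?\}$ is $\Sigma^0_1$-complete. Hence CL15 is undecidable.*
2. *Validity in the signature $\{\neg,\wedge,\vee,!_c,?_c\}$ is $\Pi^0_2$-hard.*
3. *Validity in the signature $\{\neg,\wedge,\vee,!_p,?_p\}$ is $\Pi^1_1$-complete.*

*The lower bounds in 2 and 3 also hold for multiform validity.*

Section 3 proves Theorem A. Sections 4–6 prove Theorem B and are independent of Section 3.

## 2. Preliminaries

We use the standard semantics of [4, 8]. Elementary atoms denote predicates, and general atoms denote static games. As in [8], an interpretation has an arbitrary nonempty domain and assigns a denotation to each constant $0,1,2,\dots$. Blind quantifiers $\forall,\exists$ range over the domain. Choice quantifiers $\sqcap,\sqcup$ are resolved by choosing a constant.

The game $!_pA$ is the infinite parallel conjunction $A\wedge A\wedge\cdots$. In $!A$ there is a copy of $A$ for each *thread* $w\in2^\omega$. A move is made at a finite bit string, its *address*, and counts in all threads extending that string. The game is won if every thread is won. The game $!_cA$ is the same, except that only threads with finitely many 1s count. These definitions are equivalent to the original ones with replicative moves [5, 11].

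**Truth.** A *copy* of a subformula is an occurrence of it, together with a thread or index for each enclosing recurrence. Fix an interpretation, a legal run and values of the variables. A copy is *true* if the run induced in it is won by $\top$, with the players interchanged when the occurrence is negative. Truth is computed as follows.

* The operators $\neg,\wedge,\vee,\to,\forall,\exists$ behave classically.
* A recurrence is the conjunction of its copies, and its dual is their disjunction.
* A resolved choice has the value of the chosen component. An unresolved $\sqcap$ is true, and an unresolved $\sqcup$ is false.

In positive occurrences the machine resolves $\sqcup$ and the environment resolves $\sqcap$. In negative occurrences the roles are reversed.

**Standard facts.** We use the following facts from [4].

*Timing.* When describing a machine, we may assume that the environment moves only when permitted, provided it is permitted infinitely often. When describing an environment, we may let it make finitely many moves at each step.

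*Copycat.* Suppose the machine copies the environment's moves between a negative and a positive copy of $A$, in order and with arbitrary finite delays. Then it is not the first to move illegally there, and if the negative copy is true, so is the positive one. This holds because $A$ is static and the positive run is a $\top$-delay of the negative run.

To play copycat with one computable thread of a branching recurrence, the machine moves at a prefix of that thread longer than all addresses used so far. All threads through that prefix have the same history, so the move is legal in all of them. Using the threads $1^n0^\omega$ gives the known valid principles
$$!P\to{!_pP},\qquad !_cP\to{!_pP}.\tag{1}$$

*Replacement.* Let $A\to B$ be an instance of a valid propositional formula. Validity is preserved when a positive occurrence of $A$ is replaced by $B$, or a negative occurrence of $B$ by $A$.

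## 3. The first-order logic

### 3.1 A formula that pins down the standard model

Let $\mathfrak S$ be the structure whose domain is the disjoint union of $\mathbb N$ and $\mathcal P(\mathbb N)$. It has a predicate for "is a number", together with $0$, successor $x'$, $+$, $\cdot$, $<$ and $\in$. The functions return $0$ if an argument is a set, and $<$ holds only between numbers. Write $\bar n$ for the $n$-th successor of $0$, to distinguish this term from the constant $n$.

Let $\mathrm{Ax}$ be a classical sentence stating these conventions and the following:

* the numbers satisfy the finitely many axioms of $\mathrm{PA}^-$, with $x'=x+1$;
* $\in$ relates numbers to non-numbers;
* the non-numbers satisfy extensionality, and one of them is empty.

A model of $\mathrm{Ax}$ is isomorphic to $\mathfrak S$ if it satisfies two further conditions:

* **(N)** No $y$ satisfies $\bar n<y$ for all $n$.
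* **(R)** For each $w\in2^\omega$, some $X$ satisfies $\bar n\in X\Leftrightarrow w(n)=1$ for all $n$.

We express both conditions by a resource. Take new elementary letters $p$ and $g$, and put

$$K(t,x)\ :=\ \forall n\ ?\,{\sqcup}u\,{\sqcap}v\ p(t,x,n,u,v),$$

$$D\ :=\ \forall x\,\Big(K(t,x)\ \to\ K(t,x')\wedge(x\in X\ \sqcap\ x\notin X)\wedge{\sqcap}z\,g(t,x,z)\Big),$$

$$L\ :=\ \exists t\,\exists X\,\Big(K(t,0)\ \wedge\ !D\ \wedge\ \forall y\ ?\,{\sqcup}z\ \forall x\,\big(x<y\to\neg g(t,x,z)\big)\Big).$$

Think of $K(t,x)$ as a key, which the machine can pass to only one thread of $!D$. That thread returns the next key and lets the machine dictate one bit of $X$ and one value of $g$.

**Proposition 1.** *Let $\psi$ be a classical sentence in the language of $\mathfrak S$, possibly with extra predicate letters other than $p$ and $g$. The following are equivalent.*

1. *$\psi$ is true in every expansion of $\mathfrak S$.*
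2. *$!L\wedge\mathrm{Ax}\to\psi$ is valid.*
3. *$!L\wedge\mathrm{Ax}\to\psi$ is multiformly valid.*

**Proof.** The implication 2 ⇒ 3 is trivial.

**1 ⇒ 2.** By (1) and replacement, we may assume that $!D$ is $!_pD$, with copies $D_0,D_1,\dots$. The machine does the following in every thread $w$ of $!L$.

* It plays copycat between $K(t,0)$ and the premise of $D_0$, and between the key in the conclusion of $D_i$ and the premise of $D_{i+1}$. Each move is copied with the same outer address.
* In $D_i$ it chooses $x\in X$ if $w(i)=1$, and $x\notin X$ otherwise. This takes $2^{i+1}$ moves, one at each outer address of length $i+1$.
* In $D_i$ it chooses the constant $i$ for $z$.

Suppose that $!L$ and $\mathrm{Ax}$ are true in the resulting run. Fix $w$, and take witnesses $t,X$ for $L$ in thread $w$. By induction on $i$, the premise of $D_i$ is true at $x=\bar i$. Hence, for all $i$,
$$\bar i\in X\Leftrightarrow w(i)=1,\qquad\text{and}\qquad g(t,\bar i,i).$$
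The first statement gives (R). For any $y$, the last conjunct of $L$ gives a constant $i$ such that $\forall x(x<y\to\neg g(t,x,i))$. Therefore $\bar i<y$ fails, which gives (N). So the structure is isomorphic to an expansion of $\mathfrak S$, and $\psi$ is true.

**3 ⇒ 1.** Fix an expansion of $\mathfrak S$ in which $\psi$ is false, and let each constant denote the corresponding number. We interpret $p$ and $g$ so that every machine loses.

*The environment's strategy.* Call the copies of $K(t,0)$, and of the key in the conclusion of $D$, *supplies*. For each $k$ in turn, the environment chooses $u=k$ at the inner address $1^k0$ in all supplies. It also chooses $z=k$ at the inner address $1^k0$ in the last conjunct of $L$. These moves use the empty address for the enclosing recurrences.

Suppose the machine chooses $u=k$ in the premise of $D$, at addresses $a,b,d$ for $!L$, $!D$ and the inner $?$ respectively. Then, for each bit string $b'$ of length $k$, the environment answers at the addresses $a,bb',d$. Each time, it chooses for $v$ a number it has never chosen for $v$ before.

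These moves are legal as long as the machine's moves are. A machine that moves illegally loses under every interpretation, so we consider only the remaining machines.

For each pair consisting of a machine and a thread $w$ of $!L$, reserve a different element $t\in\mathcal P(\mathbb N)$. It suffices to define $p(t,\dots)$ and $g(t,\dots)$ so that $t$ witnesses $L$ in that thread of that machine's play. From now on, fix the machine, $w$ and $t$.

*Keys cannot be duplicated.* For a supply $o$, let $v_k(o)$ be the machine's choice of $v$ in the inner thread $1^k0^\omega$ of $o$, if it makes one. Say that $o$ *opens* a thread $\gamma$ of $!D$ if the following holds for every $k$: the number $v_k(o)$ is defined, and $(u,v)=(k,v_k(o))$ is played in some inner thread of the premise of $\gamma$.

A supply opens at most one thread. Indeed, the environment plays $v_k(o)$ as an answer to $u=k$ at most once, and does so at a $!D$-address of length at least $k$. So any two threads opened by $o$ agree on their first $k$ bits, for every $k$.

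*The interpretation.* Let $o_0$ be the supply $K(t,0)$. If $o_i$ opens a thread, call that thread $\gamma_i$, and let $o_{i+1}$ be the supply in its conclusion. Otherwise the sequence stops. Define:

* $p(t,x,n,u,v)$ holds iff $x$ is a number $i$ for which $o_i$ is defined, and either $n$ is not a number or $(u,v)=(n,v_n(o_i))$;
* $g(t,x,z)$ holds iff $x$ is a number $i$ for which $\gamma_i$ is defined, and the machine chose $z$ in $\gamma_i$;
* $X$ is the set of those $i$ for which $\gamma_i$ is defined and the machine chose $x\in X$ in $\gamma_i$.

Whenever $o_i$ is defined, $K(t,i)$ is true in $o_i$. For a number $n$ this is witnessed by the inner thread $1^n0^\omega$, whether or not the machine answered there. For any other $n$ it is witnessed by $0^\omega$. In particular, the first conjunct of $L$ is true.

Suppose the premise of $D$ is true in a thread $\gamma$ at a value $x$. The environment answers every choice of $u$ there. So, for each number $n$, some pair $(u,v)$ played in that premise satisfies $p(t,x,n,u,v)$. Therefore $x$ is a number $i$ and $o_i$ opens $\gamma$, that is, $\gamma=\gamma_i$. All three conjuncts of the conclusion are then true by construction. Hence $!D$ is true.

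Finally, for each $y$, only finitely many $z$ satisfy $g(t,x,z)$ for some $x<y$. Any other number $k$ makes the last conjunct of $L$ true at $y$, in the thread $1^k0^\omega$.

Thus $!L$ is true in each machine's play. Since $\mathrm{Ax}$ is true and $\psi$ is false, every machine loses. ∎

### 3.2 Proof of Theorem A

*Hardness.* Given a definition $\forall\mathcal X\,\varphi(n,\mathcal X)$, apply Proposition 1 to $\psi=\varphi(\bar n,r)$, where $r$ is an extra unary predicate letter.

*The continuum hypothesis.* CH holds iff $\mathcal P(\mathbb N)$ has a linear order in which every element has countably many predecessors. Under CH, take an order of type $\omega_1$. Conversely, in such an order any subset of size $\aleph_1$ is cofinal, so the whole order has size $\aleph_1$.

Let $(Y)_n$ be the $n$-th column of $Y$ under a pairing function. Let $\psi$ be the negation of
$$\text{“}\prec\text{ linearly orders the sets”}\ \wedge\ \forall X\,\exists Y\,\forall Z\,\big(Z\prec X\to\exists n\ Z=(Y)_n\big),$$
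where $X,Y,Z$ range over sets. By Proposition 1, $!L\wedge\mathrm{Ax}\to\psi$ is valid iff CH fails.

*Upper bound.* Fix a formula and an interpretation. Close the denotations of the constants under the interpreted functions and under Skolem functions for the blind quantifiers. That is, for each blindly quantified subformula, each run and each tuple of parameters, add a witness or counterexample if one exists. There are continuum many runs, so the resulting subdomain has size at most $2^{\aleph_0}$. By induction on subformulas, restricting to it does not change the game.

We may therefore take the domain to be a set of reals. A single set $I$ of reals then codes the interpretation, together with the legality and the winner of every run of every subformula at all parameters. The statement that $I$ is a correct code needs only quantifiers over numbers and reals, uniformly in the formula. The same is true of the statement that machine $j$ wins according to $I$.

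Multiform validity has the form $\forall I\,\exists j\,\theta(I,j)$ with $\theta$ second-order, so it is $\Pi^2_1$. Validity has the form $\exists j\,\forall I\,\theta(I,j)$. This is equivalent to $\forall(I_j)_{j\in\mathbb N}\,\exists j\,\theta(I_j,j)$, which is also $\Pi^2_1$. ∎

**Remark.** Early papers on CoL fix the domain to be $\mathbb N$. Non-axiomatizability holds there too. Delete $\exists X$ and the conjunct $x\in X\sqcap x\notin X$ from $L$, drop the outer $!$, and keep only the arithmetical axioms. The same proof, with $t$ the index of the machine, characterizes truth in all expansions of the standard model of arithmetic. So validity over that domain is $\Pi^1_1$-hard.

## 4. Wirings

From now on, formulas are built from general atoms by $\neg,\wedge,\vee$ and recurrences. We reduce validity to a matching problem. This extends the description of recurrence-free validity by binary tautologies, due to Blass [1], and uses games like the enumeration games of [7].

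A *port* is a copy of an atom. It is an *output* if the occurrence is negative, and an *input* if it is positive. A *wiring* is a set of disjoint pairs, each consisting of an output and an input of the same atom. An *assignment* gives each port a truth value, with paired ports receiving equal values. A wiring is *winning* if the formula is true under all its assignments.

We often specify an assignment by listing the true outputs. An input is then true iff it is wired to a true output.

**Lemma 2.**

1. *Every valid formula has a winning wiring.*
2. *A formula whose recurrences are all parallel is valid iff it has an r.e. winning wiring.*
3. *A multiformly valid formula whose recurrences are all parallel or countable branching has a winning wiring.*

**Proof.** Interpret atoms by games in which every run is legal and the winner depends only on the pair (set of $\top$-moves, set of $\bot$-moves). Such games are static.

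1. A *location* is an atom occurrence together with an address or index for each enclosing recurrence. Against a machine witnessing validity, let the environment make at every location a move naming that location. Let $\mathrm{env}(\pi)$ and $\mathrm{mac}(\pi)$ be the sets of moves of the environment and the machine in a port $\pi$. The *record* of $\pi$ is $(\mathrm{mac}(\pi),\mathrm{env}(\pi))$ for an input, and $(\mathrm{env}(\pi),\mathrm{mac}(\pi))$ for an output.

   The set $\mathrm{env}(\pi)$ determines $\pi$. So distinct inputs have distinct records, as do distinct outputs. Pair an output and an input of the same atom if their records agree. This is a wiring. Each of its assignments depends only on the atom and the record, and is therefore realized by an interpretation. The machine wins under that interpretation, so the wiring is winning.

2. With only parallel recurrences, ports are locations, and the play above is computable. Pair an output and an input of the same atom if the machine's first move in each names the other. This wiring is r.e. It contains the previous wiring, so it is winning.

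   Conversely, given an r.e. winning wiring, play copycat on each pair once it is enumerated, serving the pairs fairly. Take the truth values in the resulting run, and give each paired input the value of its output. This is an assignment, so it makes the formula true. The change only turns inputs from true to false, so the formula was already true.

3. Take pairwise Turing-incomparable $r_0,r_1,\dots\in2^\omega$ (Kleene–Post). Against machine $j$, let the environment make at each location $a$ all the moves $(a,r_j{\restriction}k)$, $k\in\mathbb N$, on a computable schedule. Each play gives a wiring as in part 1.

   All relevant threads are computable, so both components of a record in play $j$ are r.e. in $r_j$. Any enumeration of the environment's component computes $r_j$. Hence records from different plays never coincide. If no wiring is winning, choose a falsifying assignment for each play. A single interpretation realizes them all and defeats every machine. ∎

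For countable branching recurrence we need a substitute for the goal $!_pT$. With a new atom $R$ for each use, put
$$\Omega(T)\ :=\ {!_c}(R\vee T\to R)\ \to\ {!_c}R.$$
This device comes from Japaridze's "long production" principle [6].

**Lemma 3.**

1. *$!_pT\to\Omega(T)$ is valid.*
2. *Under any wiring, if only finitely many $T$-inputs of $\Omega(T)$ are true, then the $R$-ports can be assigned values making $\Omega(T)$ false.*

**Proof.** 1. Effectively list the threads with finitely many 1s as $w_0,w_1,\dots$. Call the thread $1^n0w$ of $!_c(R\vee T\to R)$ *gate $(n,w)$*. The machine plays copycat between the following pairs, serving all $n$ fairly:

* the output of gate $(0,w)$ and thread $w$ of $!_cR$, for all $w$ at once;
* the output of gate $(n+1,w)$ and the $R$-input of gate $(n,w)$, for all $w$ at once;
* the $n$-th copy in $!_pT$ and the $T$-input of gate $(n,w_n)$.

Suppose $!_pT$ and $!_c(R\vee T\to R)$ are true. Then the outputs of gates $(n,w_n),(n-1,w_n),\dots,(0,w_n)$ are true in turn. So thread $w_n$ of $!_cR$ is true, for every $n$.

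2. Start at a gate with a true $T$-input. Follow the wire from its output to the $R$-input of a gate, then the wire from that gate's output, and so on as long as possible. Make exactly the outputs on these finitely many paths true. Then every gate is true. Each path reaches at most one of the infinitely many ports of $!_cR$, so $!_cR$ is false. ∎

## 5. Encoding computations

### 5.1 Queue programs

A *queue program* is a finite set $C$ of instructions with an initial instruction $c_0$. Each instruction is labelled *good* or *bad*. It consists of a state $q$, a symbol $a$ to remove, two symbols $b_0,b_1$ to append, and a next state $q^+$.

A *computation* is a sequence $c(1),c(2),\dots$ of instructions with $c(1)=c_0$ and
$$q(c(n+1))=q^+(c(n)),\qquad a(c(2n))=b_0(c(n)),\qquad a(c(2n+1))=b_1(c(n)).\tag{2}$$
Thus step $n$ removes the $n$-th symbol of a queue and appends symbols number $2n$ and $2n+1$.

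The program is *deterministic* if each pair $(q,a)$ belongs to exactly one instruction. It then has exactly one computation, and every finite sequence satisfying the above conditions is an initial segment of that computation.

**Lemma 4.**

1. *For deterministic programs, having a good step is $\Sigma^0_1$-hard.*
2. *For deterministic programs, having infinitely many good steps is $\Pi^0_2$-hard.*
3. *From a primitive recursive tree $\mathcal T\subseteq\mathbb N^{<\omega}$ one can compute a program with the following properties. If $\mathcal T$ is well-founded, every computation has finitely many bad steps. Otherwise, for every countable family of infinite sets of positive integers, some computation has a bad step in each member of the family.*

**Proof.** A queue automaton that removes one symbol and appends at most two per step can simulate any Turing machine, by keeping a configuration and a separator in the queue and rotating them. To append exactly two symbols, pad with a new blank symbol. On removing a blank, keep the state and append two blanks.

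For 1, simulate a given Turing machine, and make good steps only after it halts.

For 2, run a given Turing machine on the inputs $0,1,2,\dots$ in turn, and make one good step each time it halts. This reduces the totality problem.

For 3, guess integers one after another. After each guess, check that the sequence so far lies in $\mathcal T$. If it does not, rotate the queue forever. If it does, enter a waiting phase, in which the queue is only rotated. At any step of this phase, whatever symbol is removed, the program may execute one bad instruction. It then finishes the rotation and guesses the next integer. All other instructions are good.

Infinitely many bad steps yield an infinite branch. Conversely, along an infinite branch, each bad step can be placed at any sufficiently late time. So the members of a countable family can be met one after another. ∎

By adding unreachable states, we assume that both good and bad instructions exist.

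### 5.2 The formulas

An *error* is a triple $e=(\alpha_e,f_e,\beta_e)$ with $\alpha_e,\beta_e\in C$, of one of two kinds:

* $f_e(n)=n$ and $\alpha_e\ne\beta_e$;
* $f_e(n)$ is $n+1$, $2n$ or $2n+1$, and the values $c(n)=\alpha_e$, $c(f_e(n))=\beta_e$ violate the corresponding equation in (2).

Let $E$ be the finite set of errors. Sequences $x,y$ of instructions *commit* $e$ if $x(n)=\alpha_e$ and $y(f_e(n))=\beta_e$ for some $n$. If $y(1)=c_0$, they commit no error iff $x=y$ and this sequence is a computation.

Give the positive integers *types*: $\tau(1)=1$, and $\tau(2n)=2$, $\tau(2n+1)=3$ for $n\ge1$. Put $1^+=3^+=2$ and $2^+=3$, so that $\tau(m+1)=\tau(m)^+$. The range of $f_e$ is a union of type classes, and we say that $e$ *reads* those types. Thus $f_e(n)$ is the $n$-th position whose type is read by $e$.

The atoms are $X,Y_1,Y_2,Y_3,G,Z$, the atoms $P_e,Q_e,U_e,V_e,T_e$ for $e\in E$, and the *flags* $F_s$ for $s\in E\cup\{*\}$. For instructions $\alpha,\beta$ and a type $\tau$, put
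$$A_\alpha=\bigwedge_{e:\ \alpha_e=\alpha}P_e\ \wedge\bigwedge_{e:\ \alpha_e\ne\alpha}\neg F_e,$$
$$B_{\tau,\beta}=\bigwedge_{e\text{ reads }\tau,\ \beta_e=\beta}Q_e\ \wedge\bigwedge_{e\text{ reads }\tau,\ \beta_e\ne\beta}\neg F_e.$$
If $\beta\neq c_0$, add the conjunct $\neg F_*$ to $B_{1,\beta}$. Empty conjunctions and disjunctions are omitted.

There are three kinds of *gates*. The *$X$-gate* is
$$X\wedge\Big(F_*\vee\bigvee_e(F_e\wedge U_e)\Big)\ \to\ X\wedge\Big(\big(G\wedge\bigvee_{\alpha\text{ good}}A_\alpha\big)\vee\bigvee_{\alpha\text{ bad}}A_\alpha\Big).$$
The *$Y$-gate of type $\tau$* is
$$Y_\tau\wedge\Big(F_*\vee\bigvee_{e\text{ reads }\tau}(F_e\wedge V_e)\vee\bigvee_{\text{other }e}F_e\Big)\ \to\ Y_{\tau^+}\wedge\bigvee_\beta B_{\tau,\beta}.$$
The *$e$-gate*, for $e\in E$, is
$$P_e\wedge Q_e\ \to\ U_e\wedge V_e\wedge T_e\wedge\neg F_*.$$

For a recurrence $\Box$, put
$$\mathrm{Base}=X\wedge Y_1\wedge\bigwedge_e(U_e\wedge V_e)\wedge\bigwedge_{\text{gates }H}\Box H,$$
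$$\Phi\ =\ \mathrm{Base}\ \to\bigwedge_{s\in E\cup\{*\}}(\Box F_s\to W_s).$$
We use three versions of $\Phi$.

| | $\Box$ | $W_e$ | $W_*$ |
|---|---|---|---|
| $\Phi_1$ | $!$ | $Z$ | $G$ |
| $\Phi_2$ | $!_c$ | $\Omega(T_e)$ | $\Omega(G)$ |
| $\Phi_3$ | $!_p$ | $!_pT_e$ | $?_p\,!_pG$ |

In $\Phi_1$ only, Base has one more conjunct:
$$\mathrm{Stop}=\neg\Big(Y_2\wedge\bigvee_e(F_e\wedge V_e)\Big).$$

The outputs of Base outside the gates are called *initial*. Copies of the $X$- and $Y$-gates are called *cells*. An $X$-cell has exactly one $U_e$-input and one $P_e$-output for each $e$. A $Y$-cell has exactly one $V_e$-input and one $Q_e$-output if $e$ reads its type, and none otherwise.

Informally, the machine must wire the cells into two chains. Under the flag $F_*$, the environment labels both chains with instructions, and the $e$-gates detect errors. Under the flag $F_e$, the chains can advance only in lockstep through the $e$-gates. Since one wiring must work for all flags, the error detectors are forced into the right places.

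## 6. Proof of Theorem B

### 6.1 The shape of a winning wiring

Fix a winning wiring of $\Phi_1$, $\Phi_2$ or $\Phi_3$. Let $\xi_1$ be the cell wired to the initial $X$, and let $\xi_{n+1}$ be the cell wired to the $X$-output of $\xi_n$, as long as these exist. Starting from the initial $Y_1$, define a chain $\eta_1,\eta_2,\dots$ in the same way. The cell $\eta_m$ has type $\tau(m)$. The chains may be finite. They have no repetitions, because no port lies on two wires.

**Lemma 5.** *If $\eta_{f_e(n)}$ exists, then $\xi_n$ exists, and the $P_e$-output of $\xi_n$ and the $Q_e$-output of $\eta_{f_e(n)}$ are wired to the same copy of the $e$-gate.*

**Proof.** Fix $e$, and suppose $n$ is the least counterexample. Let $\rho_1,\dots,\rho_{n-1}$ be the copies of the $e$-gate given by the smaller values. We build a falsifying assignment.

* The flag $F_e$ is true at all its ports. The other flags and $Z$ are false at all their ports.
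* The atom $G$ and the atoms $P_d,Q_d,U_d,V_d,T_d$ with $d\neq e$ are true at all their ports.
* The true outputs of $U_e,V_e,T_e$ are the initial ones and those of $\rho_1,\dots,\rho_{n-1}$.

There are exactly $n$ true $U_e$-outputs and $n$ true $V_e$-outputs. Call $\xi_k$ *active* if the $U_e$-inputs of $\xi_1,\dots,\xi_k$ are all true. Call $\eta_m$ *active* if all $V_e$-inputs occurring in $\eta_1,\dots,\eta_m$ are true. Then at most $n$ cells of the $X$-chain are active, and at most $n$ active cells of the $Y$-chain are read by $e$. Complete the assignment as follows.

* The true outputs of $X,Y_1,Y_2,Y_3,P_e,Q_e$ are the initial ones and those in active cells.

We check that Base is true.

An active cell has a true conclusion, by the disjunct $A_{\alpha_e}$ or $B_{\tau,\beta_e}$. Every other cell has a false premise. Either its $X$- or $Y_\tau$-input is false, or it is the first inactive cell of a chain. In the second case its $U_e$- or $V_e$-input is false, and the flags falsify the other disjuncts.

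The $d$-gates for $d\ne e$, and $\rho_1,\dots,\rho_{n-1}$, have true conclusions. Any other copy of the $e$-gate can receive a true $P_e$ only from $\xi_n$, and a true $Q_e$ only from $\eta_{f_e(n)}$. By the choice of $n$, it does not receive both.

Suppose Stop is present and its $Y_2$-input is true. Then it is wired to the last cell of the $Y$-chain, and that whole chain is active. The cells $\eta_{f_e(1)},\dots,\eta_{f_e(n)}$ use up all $n$ true $V_e$-outputs. So the $V_e$-input of Stop is false, and Stop is true.

Thus Base and $\Box F_e$ are true. But $Z$ is false and only finitely many $T_e$-inputs are true. So $W_e$ is false, where for $\Phi_2$ we assign the $R$-ports by Lemma 3. This contradicts the assumption that the wiring is winning. ∎

**Lemma 6.** *For every computation $c$, there is an assignment making Base and $\Box F_*$ true whose true $G$-outputs are exactly those of the cells $\xi_n$ with $c(n)$ good.*

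**Proof.** Make exactly the following outputs true:

* the initial outputs and all $F_*$-outputs;
* in $\xi_n$: the $X$-output, the outputs in $A_{c(n)}$, and the $G$-output if $c(n)$ is good;
* in $\eta_m$: the $Y_{\tau(m)^+}$-output and the outputs in $B_{\tau(m),c(m)}$.

All the flags $F_e$ are false, so Stop is true if present. Cells on the chains have true conclusions; for $\eta_1$ this uses $c(1)=c_0$. Cells off the chains have false premises.

Suppose a copy of the $e$-gate has a true $Q_e$-input. It comes from some $\eta_{f_e(n)}$ with $c(f_e(n))=\beta_e$. By Lemma 5, its $P_e$-input comes from $\xi_n$. Since $c$ is a computation, $c(n)\ne\alpha_e$, so this input is false. Hence all copies of the $e$-gate are true. ∎

### 6.2 The reductions

**Proposition 7.** *Let $\Phi_1$ and $\Phi_2$ be built from a deterministic program, and $\Phi_3$ from the program for a tree $\mathcal T$ in Lemma 4. Consider the conditions:*

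* *$(C_1)$ the computation has a good step;*
* *$(C_2)$ the computation has infinitely many good steps;*
* *$(C_3)$ $\mathcal T$ is well-founded.*

*If $\Phi_i$ has a winning wiring, then $(C_i)$ holds. If $(C_i)$ holds, then $\Phi_i$ is valid.*

**Proof.** Suppose there is a winning wiring. The assignment of Lemma 6 must make $W_*$ true, however the $R$-ports are assigned. This gives $(C_1)$ immediately, and $(C_2)$ by Lemma 3.

For $\Phi_3$, suppose $\mathcal T$ is not well-founded. Consider the copies of $!_pG$ all of whose ports are wired to cells of the $X$-chain. Each determines an infinite set of indices $n$, since a cell has only one $G$-output. By Lemma 4, some computation $c$ has a bad step in each of these countably many sets. Under the assignment of Lemma 6 for $c$, these copies of $!_pG$ are false. Every other copy has a port not wired to the chain, so it is false too. Hence $W_*$ is false, a contradiction.

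Now assume $(C_i)$. By (1), Lemma 3 and replacement, we may take $\Box$ to be $!_p$ and replace each $\Omega(T)$ by $!_pT$. By Lemma 2, it then suffices to give a computable winning wiring.

Choose computable sequences of distinct copies: $\xi_n$ of the $X$-gate, $\eta_m$ of the $Y$-gate of type $\tau(m)$, and $\rho^e_n$ of the $e$-gate. Wire them as follows.

* Join the $\xi_n$ and the $\eta_m$ into two infinite chains, starting at the initial $X$ and $Y_1$.
* Feed $\rho^e_n$ with $P_e$ from $\xi_n$ and with $Q_e$ from $\eta_{f_e(n)}$.
* Send the initial $U_e$ and $V_e$ to $\xi_1$ and $\eta_{f_e(1)}$. Send the $U_e$- and $V_e$-outputs of $\rho^e_n$ to $\xi_{n+1}$ and $\eta_{f_e(n+1)}$.
* Give every $F_s$-input its own output in $!_pF_s$.

Consider an assignment making Base true. We make two observations.

**(a)** *If $!_pF_e$ is true, every $\rho^e_n$ has a true conclusion.* A true $A_\alpha$ or $B_{\tau,\beta}$ cannot contain $\neg F_e$. So an $X$-cell with a true premise has a true $P_e$-output. Likewise, a $Y$-cell read by $e$ with a true premise has a true $Q_e$-output. A $Y$-cell not read by $e$ has a true premise whenever its $Y_\tau$-input is true. By induction on $n$, the premises of $\xi_n$, of $\eta_1,\dots,\eta_{f_e(n)}$ and of $\rho_n^e$ are true.

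**(b)** *If $!_pF_*$ is true, there is a computation $x$ such that the $G$-output of $\xi_n$ is true whenever $x(n)$ is good.* By induction, all cells on the chains have true conclusions. Choose $x(n)$ so that $A_{x(n)}$ is true in $\xi_n$, together with $G$ if $x(n)$ is good. Choose $y(m)$ so that $B_{\tau(m),y(m)}$ is true in $\eta_m$. Since $F_*$ is true, we have $y(1)=c_0$, and every $\rho^e_n$ has a false premise. So $x$ and $y$ commit no error, and $x=y$ is a computation.

It remains to wire the goals. For $\Phi_2$ and $\Phi_3$, send the $T_e$-output of $\rho^e_n$ to the $n$-th port of $!_pT_e$. By (a), the conjunct for each $e\in E$ is true.

*For $\Phi_2$*, match the $G$-outputs at the good steps of the unique computation with the ports of $!_pG$, bijectively and in order. This is computable, and by (b) the conjunct for $*$ is true.

*For $\Phi_3$*, match the $G$-outputs of all the $\xi_n$ with the ports of $?_p!_pG$ by a computable bijection. If $!_pF_*$ is true, then by (b) and Lemma 4 only finitely many of these ports are false. So some copy of $!_pG$ is true.

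*For $\Phi_1$*, choose a good step $k$ and an odd $m\ge k$. Send the $G$-output of $\xi_k$ to $W_*$. Redirect the $Y_2$-output of $\eta_m$ to Stop. For each $e$, also redirect to Stop the $V_e$-output that went to the first cell after $\eta_m$ read by $e$.

If $!_pF_e$ were true, the induction in (a) would run through $\eta_m$ and through all $\rho^e_n$ with $f_e(n)\le m$. This would falsify Stop. So the conjunct for $e$ holds vacuously.

If $!_pF_*$ is true, the argument in (b) applies to the positions up to $m$. By determinism, $x(1),\dots,x(m)$ is an initial segment of the computation. Hence $x(k)$ is good and $W_*$ is true. ∎

### 6.3 Conclusion

By Lemma 2 and Proposition 7, $\Phi_i$ is valid iff $(C_i)$ holds. For $i=2,3$, the same equivalence holds for multiform validity. Well-foundedness of primitive recursive trees is $\Pi^1_1$-complete [12]. Together with Lemma 4, this gives all the lower bounds of Theorem B.

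The upper bound in part 1 is Japaridze's theorem [7] that the valid formulas of that signature are exactly the theorems of CL15.

For part 3, Lemma 2 says that a formula is valid iff some index enumerates a winning wiring. Being a wiring is an arithmetical condition on the index. Being winning says that every locally correct labelling of the countably many copies of subformulas by truth values, if it respects the wiring, makes the whole formula true. This condition is $\Pi^1_1$, and $\Pi^1_1$ is closed under number quantifiers. ∎

## 7. What remains open

Theorem B does not determine the exact complexity of the logic of $!_c$. It also leaves open whether the propositional logic of $!$ with choice connectives is r.e., although that logic is undecidable by part 1.
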